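\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[a4paper,top=3cm,bottom=3.5cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
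\DeclareMathOperator{\im}{Im}

\title[Formation of a density discontinuity]
{Finite-Time Formation of a Density Discontinuity for the 2D Navier--Stokes Equations with Variable Viscosity and $L^2$ Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{35Q30, 35B44, 76D03, 76D05}
\keywords{Inhomogeneous Navier--Stokes equations; density-dependent viscosity; finite-time singularity; log-Lipschitz regularity.}

\begin{document}

\begin{abstract}
We consider the inhomogeneous incompressible Navier--Stokes system in the plane, with a viscosity that depends on the density and a force in $L^2$, as in Lions' existence theory. For constant viscosity the velocity is log-Lipschitz, and a smooth density remains H\"older continuous forever.

We prove that this fails for every smooth, positive, non-constant viscosity law. We construct a solution that starts at rest with a smooth density, bounded away from vacuum, and whose density becomes discontinuous in finite time. At that time an arc of fluid particles collapses to a point.

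The force is arbitrarily small in $C_tL^2_x$ and is smooth away from one point of space-time. It belongs to $C_tL^{2,\sigma}_x$ for every $\sigma>1$. The case of a force that is smooth everywhere remains open.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the regularity problem for a plane incompressible fluid whose viscosity depends on its density. The equations are
\begin{equation}\label{eq:INS}
\left\{
\begin{aligned}
\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla P&=\Div\bigl(2\mu(\rho)\D u\bigr)+\rho f,\\
\partial_t\rho+\Div(\rho u)&=0,\\
\Div u&=0.
\end{aligned}
\right.
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $\D u$ the symmetric part of $\nabla u$, $P$ the pressure and $f$ a given force. Throughout, the viscosity law $\mu$ is a smooth positive function on $(0,\infty)$.

For data of finite energy and $f\in L^2((0,T)\times\R^2)$, Lions \cite[Chapter 2]{Lions1996} constructed Leray--Hopf solutions of \eqref{eq:INS}. These are distributional solutions with bounded density, continuous in time with values in $L^1_{\mathrm{loc}}$, that satisfy
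\begin{equation}\label{eq:energy}
\frac12\int\rho|u|^2(t)+\int_0^t\!\!\int2\mu(\rho)|\D u|^2\le\frac12\int\rho_0|u_0|^2+\int_0^t\!\!\int\rho f\cdot u
\end{equation}
for almost every $t$. A basic question left open by this theory is whether such solutions keep the regularity of their data.

When $\mu$ is constant, the picture is clear. For smooth data without vacuum and $f\in L^2_{t,x}$, one has $u\in L^2_tH^2_x$, see \cite{AKM1990,Lions1996}. Hence
\begin{equation}\label{eq:loglip}
|u(t,X)-u(t,X')|\le\gamma(t)\,|X-X'|\,\bigl|\log|X-X'|\bigr|^{1/2},\qquad|X-X'|\le\tfrac12,
\end{equation}
with $\gamma\in L^2(0,T)$. The flow is then a homeomorphism of class $C^{1-\eps}$ for every $\eps>0$, and so the density stays H\"older continuous.

Much recent work has lowered the assumptions on the data in this case. Danchin and Mucha \cite{DanchinMucha2019} allowed vacuum and density patches. Uniqueness for $u_0\in L^2$ without vacuum is proved in \cite{HSWZ2025,Skondric2025}, and patches with critical velocity are treated in \cite{SkondricViolini2026}. Violini \cite{Violini2026} showed that a log-Lipschitz estimate of the type found by Chemin and Lerner \cite{CheminLerner1995} holds for $u_0\in L^2$, also for a patch surrounded by vacuum. He deduced that the flow preserves the Hausdorff dimension of the interface.

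When $\mu$ is not constant, far less is known. Strong solutions exist for a short time \cite{ChoKim2004}. Desjardins \cite{Desjardins1997} obtained global $H^1$ bounds on the velocity when the viscosity is nearly constant. Global propagation of the regularity of the density, or of a patch, has been proved under smallness conditions on the viscosity variation or on the velocity \cite{HuangWang2014,AbidiZhang2015,PaicuZhang2020,GancedoGarcia2023,LiaoZimmermann2024}; see also \cite{YuanZhangZhou2026,PengWang2026} for recent work with vacuum. We are not aware of an earlier example, with any force in $L^2$, in which a smooth density loses continuity in two dimensions.

We show that this does happen, for every non-constant viscosity law. We write $(x,y)$ for a point of the plane and $B_1$ for the unit disc. The Lorentz space $L^{2,\sigma}$ is defined by $\|f\|_{L^{2,\sigma}}^\sigma=\int_0^\infty(s^{1/2}f^*(s))^\sigma\dd s/s$, where $f^*$ is the decreasing rearrangement of $|f|$. Thus $L^{2,2}=L^2$, and $L^{2,\sigma}\subsetneq L^2$ for $\sigma<2$.

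\begin{mainthm}\label{thm:A}
Let $\rho_+,\rho_->0$ satisfy $\mu(\rho_+)\ne\mu(\rho_-)$, and let $T,\delta_0>0$. There exist a force $f$ and a solution $(\rho,u,P)$ of \eqref{eq:INS} on $[0,T]\times\R^2$, with $u(0)=0$ and with $\rho$ taking values between $\rho_-$ and $\rho_+$, such that:
\begin{enumerate}[label=\roman*)]
\item $\rho-\rho_-$, $u$, $P$ and $f$ are supported in $B_1$. They are $C^\infty$ on $[0,T]\times\R^2$, except at the origin at time $T$.
\item For every $\sigma\in(1,\infty)$,
\[
f\in C([0,T];L^{2,\sigma}),\qquad u\in C([0,T];W^{1,\sigma}).
\]
Moreover $f(T)=u(T)=0$ and $\sup_t\|f(t)\|_{L^2}\le\delta_0$.
\item The density is discontinuous at time $T$. More precisely, near the origin,
\[
\rho(T,x,y)=\rho_+\quad\text{for }y>|x|,\qquad\rho(T,x,y)=\rho_-\quad\text{for }y<-|x|.
\]
For $t$ close to $T$ one has $\|\nabla\rho(t)\|_{L^\infty}\ge\exp\exp\frac1{T-t}$.
\end{enumerate}
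\end{mainthm}

Our second result shows that the singularity cannot be avoided by choosing another weak solution. It also describes what happens to the flow.

\begin{mainthm}\label{thm:B}
Let $(\rho,u)$ and $f$ be those constructed in the proof of Theorem \ref{thm:A}.
\begin{enumerate}[label=\roman*)]
\item Every Leray--Hopf solution with the same initial data and force coincides with $(\rho,u)$ on $[0,T]$.
\item There is a smooth embedded arc, on which $\rho(0)$ takes all values between $\rho_-$ and $\rho_+$, that the flow of $u$ maps to a single point at time $T$.
\end{enumerate}
\end{mainthm}

In particular, $u$ satisfies neither \eqref{eq:loglip} nor any other Osgood condition with $\gamma\in L^1(0,T)$, and the flow does not preserve the Hausdorff dimension of curves. We obtain the following characterization.

\begin{corollary}\label{cor:dichotomy}
The following statements are equivalent.
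\begin{enumerate}[label=\alph*)]
\item The function $\mu$ is constant.
\item Let $(\rho,u,P)$ be any smooth solution of \eqref{eq:INS} on $[0,T)\times\R^2$, with $\inf\rho(0)>0$ and $f\in L^2((0,T)\times\R^2)$, such that $\nabla\rho$, $u$ and $P$ are supported in a fixed ball. Then the functions $\rho(t)$, $t<T$, are uniformly equicontinuous.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:A} shows that b) implies a). The converse is the classical fact recalled above, and we indicate its proof. Let $\mu$ be constant. The energy identity bounds $u$ in $L^\infty_tL^2\cap L^2_tH^1$. The Stokes estimate and Ladyzhenskaya's inequality give
\[
\|\nabla^2u\|_{L^2}\lesssim\|\partial_tu\|_{L^2}+\|u\cdot\nabla u\|_{L^2}+\|f\|_{L^2},\qquad
\|u\cdot\nabla u\|_{L^2}^2\lesssim\|u\|_{L^2}\|\nabla u\|_{L^2}^2\|\nabla^2u\|_{L^2}.
\]
Testing the equation with $\partial_tu$ and using Gr\"onwall's lemma, we get $u\in L^2(0,T;H^2)$. Hence \eqref{eq:loglip} holds, and the inverse flow is H\"older continuous uniformly in $t<T$.
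\end{proof}

We add three comments on the scope of these results.
\begin{enumerate}
\item The force is not smooth at the singular point, and our proof does not give $f\in L^1_tL^{2,1}_x$ or $f\in L^1_tL^p_x$ with $p>2$. So we settle the regularity question in the class of forces of Lions' theory, but not for smooth or vanishing forces. The point is that $f$ lies in a class in which no such singularity exists for constant viscosity. This way of measuring a forced singularity is also that of \cite{CordobaMartinez2023}.
\item Stopping the solution before time $T$ gives solutions with smooth forces. Therefore no a priori estimate can bound the modulus of continuity of $\rho$ in terms of $T$, the smooth initial data and $\|f\|_{L^\infty_tL^2_x}$.
\item The values $\rho_\pm$ can be taken arbitrarily close to each other, so a small viscosity contrast does not prevent the singularity. Since $u$ has compact support, the construction also applies on a torus, or in a bounded domain with the no-slip condition.
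\end{enumerate}

\subsection{Strategy of the proof}

The discussion in this subsection is heuristic. Inertia will be negligible, so we think of the Stokes system. The initial density equals $\rho_\pm$ on the two sides of a thin smooth layer around a curve $\Gamma$ through the origin. We want to stretch $\Gamma$ at the origin by an infinite amount, so that the layer pinches off there.

Let $j=\log(1/r)$, where $r$ is the distance to the origin. We use as time variable a parameter $n\to\infty$. At time $n$ the flow will be linear on each side of $\Gamma$ in the \emph{core} $r\le e^{-n}$, with a fixed stretching rate $K$. For constant viscosity, \eqref{eq:loglip} shows that this requires a force of size $n^{-1/2}$ in $L^2$, which is not integrable in $n$. With two viscosities we do it with a force of size $n^{-3/2}$. There are three ingredients.

First, a corner of $\Gamma$ amplifies shear. Suppose that both branches of $\Gamma$ are bent upwards by a small angle $\kappa$. Then the shear stress $\tau$ along $\Gamma$ obeys
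\[
\partial_j\log\tau\approx\frac{4m}{\pi}\,\kappa,\qquad m=\frac{\mu(\rho_+)-\mu(\rho_-)}{\mu(\rho_+)+\mu(\rho_-)}.
\]
We choose $\kappa\sim1/j$, so that $\tau\sim j^3/n^2$. A stress of size $n^{-2}$ at unit scale becomes a stress of size $n$ near the core.

Second, the shear tends to deform the corner, but the stress needed to hold it in place is only of order $\kappa^3\tau\sim n^{-2}$. The terms of first and second order in $\kappa$ cancel. This is the key computation, Lemma \ref{lem:approx}.

Third, at the innermost scales we straighten $\Gamma$ and tilt it by an angle $\phi\sim K/n$. This turns the shear into a stretching of rate $K$ along $\Gamma$, again with a residual stress of order $n^{-2}$.

The force is therefore of size $n^{-2}/r$ on $n$ dyadic scales, and its $L^2$ norm is $n^{-3/2}$. Meanwhile the thickness of the layer in the core decays like $e^{-Kn}$, much faster than the radius of the core. So the layer looks like a sharp interface at every active scale. Finally, we let $n$ reach infinity in finite physical time.

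Power-law singularities of Stokes flows at corners are classical \cite{Moffatt1964,AndersonDavis1993}, and so is the complex representation of plane Stokes flows \cite{Muskhelishvili1953} that we use. The idea of working with profiles that vary slowly in $\log r$ is familiar from Elgindi's work on the Euler equations \cite{Elgindi2021}.

Section \ref{sec:prelim} constructs the flow for a sharp interface. In Section \ref{sec:A} we replace the interface by a smooth layer and prove Theorem \ref{thm:A}. Theorem \ref{thm:B} is proved in Section \ref{sec:B}.

\section{Preliminary constructions and estimates}\label{sec:prelim}

\subsection{Notation and parameters}

Set
\[
\mu_\pm=\mu(\rho_\pm),\qquad m=\frac{\mu_+-\mu_-}{\mu_++\mu_-}\ne0,\qquad K=100,\qquad\nabla^\perp=(\partial_y,-\partial_x).
\]
Fix $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Fix smooth nondecreasing functions $\Theta$ and $\Pi$ on $(0,\infty)$ such that
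\[
\Theta(s)=s^3\ \text{ for }s\le\tfrac14,\qquad\Theta\text{ is constant for }s\ge\tfrac12,\qquad
\Pi=0\ \text{ for }s\le\tfrac12,\qquad\Pi=1\ \text{ for }s\ge\tfrac34.
\]
Write $\Theta_s=\mathrm d\Theta/\mathrm ds$, and choose $a>0$ so small that
\begin{equation}\label{eq:a}
\frac{2\pi a\,\Theta_s(s)}{|\mu_+-\mu_-|}\le\frac{s^2}{32}\qquad\text{for all }s>0.
\end{equation}

The time variable in this section is $n\in[n_0,\infty)$, where $n_0$ is large and is chosen last. \emph{No constant depends on $n_0$.} We put
\[
z=x+iy,\qquad r=|z|,\qquad j=\log\frac1r,\qquad\hat r=\max\{r,e^{-n}\},\qquad\ell=\log\frac1{\hat r},\qquad\eps=n^{-2}.
\]
For functions of $x$ alone these quantities are evaluated at $r=|x|$. A prime always denotes the derivative $r\partial_r=-\partial_j$. Given a positive weight $W$, we write $F=\cO(W)$ if
\[
|\nabla^\gamma F|+\frac n\ell\,|\nabla^\gamma\partial_nF|\le C_\gamma W\hat r^{-|\gamma|}\qquad\text{for every multi-index }\gamma .
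\]
We also need a smooth version of $\max\{|x|,e^{-n}\}$. Let $d=e^{-n}d_0(e^nx)$, where $d_0$ is smooth, $d_0(s)=|s|$ for $|s|\ge1$, and $\frac12\le d_0\le1$ on $[-1,1]$.

Define the radial functions
\begin{equation}\label{eq:param}
\tau=an\,\Theta(j/n),\qquad
\kappa=-\frac{\pi\tau'}{4m(\tau+\tau')},\qquad
\phi=\frac{K(\mu_++\mu_-)}{8\tau}\,\Pi(j/n),\qquad
\beta=2m\phi\tau .
\end{equation}
They are independent of $r$ for $j\ge3n/4$. For $j\le n/4$ we have $\tau=aj^3/n^2$ and $\kappa=3\pi/(4m(j-3))$. Moreover,
\begin{equation}\label{eq:disjoint}
\kappa=\tau'=0\quad\text{for }j\ge n/2,\qquad\qquad\phi=\beta=0\quad\text{for }j\le n/2 .
\end{equation}
Since $|\tau'|\le C\tau/j$, we can fix $r_0>0$ so small that $j\ge10$, $|\tau'|\le\tau/2$ and $|\kappa|+|\kappa''|\le1/100$ for $r\le10r_0$. We work in this disc from now on. For all $k\ge0$,
\begin{equation}\label{eq:orders}
\partial_j^k\tau=\cO(\eps\ell^{3-k}),\qquad\partial_j^k\beta=\cO(\eps\ell^{2-k}),\qquad\partial_j^k\kappa,\ \partial_j^k\phi=\cO(\ell^{-1-k}),\qquad\partial_n\kappa,\ \partial_n\phi=\cO(\eps).
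\end{equation}

We now define the interface. Let $\iota=\sgn x$ and $\alpha=\phi+\iota\kappa$, and set
\begin{equation}\label{eq:G}
G(x,n)=\frac{x^2}{2}\Bigl(\alpha-\frac12\alpha'\Bigr),\qquad g=\partial_xG=x\Bigl(\alpha-\frac14\alpha''\Bigr),\qquad Y=y-g(x,n),\qquad\Gamma=\{Y=0\}.
\end{equation}
The curve $\Gamma$ is smooth, and it is the straight line $y=\phi x$ for $|x|\le e^{-3n/4}$. For $n_0$ large, $|g|\le|x|/20$. Also $\partial_nG=\cO(\eps d^2)$, and $\partial_nG=0$ for $|x|\ge e^{-n/4}$.

\subsection{An approximate two-phase flow}

For $\varsigma\in\{+,-\}$ consider the region $\{\varsigma Y\ge0\}$. In it, let $\vartheta\in(-2,2)$ be the polar angle measured counterclockwise from the half-axis $\{x=0,\ \varsigma y>0\}$. Define
\begin{gather*}
A=\frac{\tau+i\varsigma\beta}{\mu_\varsigma},\qquad
\tilde A=A+i\vartheta A'-\frac{\vartheta^2}{2}A'',\qquad
B=\frac{2(\phi^2+\kappa^2)\tau+2\varsigma\phi\beta-\varsigma\pi\kappa\tau'}{\mu_\varsigma},\\
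\Xi^\varsigma=r^2\bigl(\tilde A\,(1+e^{2i\vartheta})+Be^{2i\vartheta}\bigr)=z\bar z\tilde A-z^2(\tilde A+B).
\end{gather*}
For $r\le e^{-3n/4}$ this is a homogeneous quadratic polynomial. Its real part will be a stream function, and $2\mu_\varsigma$ times its imaginary part will be an Airy stress function.

\begin{lemma}\label{lem:approx}
We have $\Xi^\varsigma=\cO(\eps\ell^3\hat r^2)$ and $\partial_{\bar z}^2\Xi^\varsigma=\cO(\eps)$. On $\Gamma$ the following identities hold up to errors $\cO(\eps\hat r^2)$:
\begin{equation}\label{eq:traces}
\begin{aligned}
\re\Xi^\varsigma&=0,&\qquad\mu_\varsigma\im\Xi^\varsigma&=-2\alpha\tau\,r^2,\\
\re\partial_\vartheta\Xi^\varsigma&=\frac{8\alpha(\tau+\tau')}{\mu_++\mu_-}\,r^2,&\qquad
\mu_\varsigma\im\partial_\vartheta\Xi^\varsigma&=\Bigl(-2\tau+\frac{\pi^2}{4}\tau''-\iota\pi\beta'\Bigr)r^2 .
\end{aligned}
\end{equation}
In particular, the right-hand sides do not depend on $\varsigma$.
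\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:orders}. Next, $2\bar z\partial_{\bar z}=r\partial_r+i\partial_\vartheta$, so
\[
2\bar z\,\partial_{\bar z}\tilde A=-\tfrac12\vartheta^2A'''=\cO(\eps),\qquad2\bar z\,\partial_{\bar z}B=B'=\cO(\eps).
\]
Both expressions vanish for $r\le e^{-3n/4}$. Since $\partial_{\bar z}^2$ annihilates $z\bar z$ and $z^2$, the second bound follows.

For $|x|\le e^{-n}$ each error in \eqref{eq:traces} is a constant multiple of $x^2$. So it suffices to consider $|x|\ge e^{-n}$. On $\Gamma$, by \eqref{eq:G},
\[
\vartheta=-\varsigma\iota\frac\pi2+\alpha+\cO(\ell^{-3}),\qquad e^{2i\vartheta}=-(1+2i\alpha-2\alpha^2)+\cO(\ell^{-3}).
\]
Write $\equiv$ for equality modulo $\cO(\eps)$, and put
\[
A_1=\varsigma\Bigl(\beta-\iota\frac\pi2\tau'\Bigr)=\cO(\eps\ell^2),\qquad A_2=\iota\frac\pi2\beta'-\frac{\pi^2}{8}\tau''=\cO(\eps\ell).
\]
Then, on $\Gamma$,
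\[
\mu_\varsigma\tilde A\equiv\tau+i(A_1+\alpha\tau')+A_2,\qquad\mu_\varsigma\partial_\vartheta\tilde A=i\tau'+\cO(\eps\ell).
\]
By \eqref{eq:param} and \eqref{eq:disjoint} we have the exact identities
\begin{equation}\label{eq:choice}
\mu_\varsigma B=2\alpha^2\tau+2\alpha A_1,\qquad A_1=2\varsigma m\,\alpha(\tau+\tau').
\end{equation}
The first of them gives
\[
\mu_\varsigma r^{-2}\,\Xi^\varsigma\equiv(\tau+iA_1)(-2i\alpha+2\alpha^2)-\mu_\varsigma B\equiv-2i\alpha\tau,
\]
which is the first line of \eqref{eq:traces}. Similarly,
\begin{align*}
\mu_\varsigma r^{-2}\,\partial_\vartheta\Xi^\varsigma
&=\mu_\varsigma\partial_\vartheta\tilde A\,(1+e^{2i\vartheta})+2ie^{2i\vartheta}\mu_\varsigma(\tilde A+B)\\
&\equiv2\alpha\tau'-2i(1+2i\alpha-2\alpha^2)\bigl(\tau+i(A_1+\alpha\tau')+A_2+\mu_\varsigma B\bigr)\\
&\equiv2A_1+4\alpha(\tau+\tau')-2i(\tau+A_2).
\end{align*}
By the second identity in \eqref{eq:choice}, the real part equals $4(1+\varsigma m)\alpha(\tau+\tau')$. Since $(1+\varsigma m)/\mu_\varsigma=2/(\mu_++\mu_-)$, we obtain the second line of \eqref{eq:traces}.
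\end{proof}

\subsection{Exact transmission conditions}

We now correct the errors on $\Gamma$. This is necessary because any jump of the traction would produce a large force once the interface is smoothed.

\begin{proposition}\label{prop:sharp}
There are smooth functions $\psi^\pm$, $p^\pm$ on $\{\pm Y\ge0\}$, supported in $\{r\le5r_0,\ |x|\le2r_0\}$, with the following properties. Let $\Sigma^\pm=2\mu_\pm\D\nabla^\perp\psi^\pm-p^\pm\,\mathrm{Id}$.
\begin{enumerate}[label=\roman*)]
\item $\psi^\pm=\cO(\eps\ell^3\hat r^2)$, $p^\pm=\cO(\eps\ell^3)$ and $\Div\Sigma^\pm=\cO(\eps/\hat r)$.
\item On $\Gamma$ we have, exactly,
\[
\psi^\pm=-\partial_nG,\qquad\partial_y\psi^+=\partial_y\psi^-=:v(x,n),\qquad(\Sigma^+-\Sigma^-)\nabla Y=0 .
\]
\item We have $v=xw$, where
\begin{equation}\label{eq:w}
w=K\,\Pi(j/n)+\iota\,\frac{2\pi a\,\Theta_s(j/n)}{\mu_+-\mu_-}+\cO(\eps).
\end{equation}
For $|x|\le e^{-n}$, the functions $w$ and $\partial_y^2\psi^\pm|_\Gamma$ do not depend on $x$.
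\item For $r\ge10e^{-n/4}$, the functions $n^2\psi^\pm$ and $n^2p^\pm$ do not depend on $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiply $\Xi^\pm$ by $\chi(r/r_0)$ and keep the same notation. For $r\ge r_0$ the quantity $\ell$ is bounded, so all terms in Lemma \ref{lem:approx} are $\cO(\eps)$ there, and the lemma remains true. Set
\[
\psi_*^\pm=\re\Xi^\pm,\qquad\Phi^\pm=2\mu_\pm\im\Xi^\pm,\qquad p_*^\pm=-\tfrac12\Delta\Phi^\pm,
\]
and let $\Sigma_*^\pm$ be the corresponding stresses. The real and imaginary parts of $\partial_{\bar z}^2\Xi^\pm=\cO(\eps)$ say that
\[
\Sigma_*^\pm=\cof\nabla^2\Phi^\pm+\cO(\eps).
\]
The cofactor matrix of a Hessian is divergence free, so $\Div\Sigma_*^\pm=\cO(\eps/\hat r)$.

By \eqref{eq:traces}, $\psi_*^\pm=\cO(\eps d^2)$ on $\Gamma$, and the jumps of $\nabla\psi_*$ and $\nabla\Phi$ across $\Gamma$ are $\cO(\eps d)$. For $|x|\le e^{-n}$ we use here that all these functions are homogeneous polynomials in $x$. On $\Gamma$, the vector $(\cof\nabla^2\Phi)\nabla Y$ is the derivative with respect to $x$ of $-\nabla^\perp\Phi(x,g(x,n))$. Hence $(\Sigma_*^+-\Sigma_*^-)\nabla Y=\cO(\eps)$.

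Define
\[
\psi^\pm=\psi_*^\pm+\chi(Y/d)\bigl(c_0^\pm+c_1^\pm Y+c_2^\pm Y^2\bigr),\qquad p^\pm=p_*^\pm+\chi(Y/d)\,c_3^\pm,
\]
with coefficients that depend on $(x,n)$, and with $c_1^+=c_2^+=c_3^+=0$. The first two conditions in ii) determine $c_0^\pm=\cO(\eps d^2)$ and $c_1^-=\cO(\eps d)$. After this choice the jump of the traction is still $\cO(\eps)$. The coefficients $c_2^-$ and $c_3^-$ change $\Sigma^-\nabla Y$ on $\Gamma$ by
\[
2\mu_-c_2^-|\nabla Y|^2(1,\partial_xg)-c_3^-\nabla Y .
\]
The two vectors here are orthogonal, so the last condition in ii) determines $c_2^-,c_3^-=\cO(\eps)$. On the support of the corrections we have $\hat r\asymp d$. This proves i) and ii), and the claim about the supports follows from $|x|\le2r_0$ and $|Y|\le2d$.

For $|x|\le e^{-n}$, the coefficients $c_0^\pm$ are multiples of $x^2$, $c_1^-$ is a multiple of $x$, and $c_2^-,c_3^-$ are independent of $x$. This gives the last claim of iii). On $\Gamma$ we have $\partial_x\psi^++\partial_xg\,\partial_y\psi^+=\cO(\eps d)$, and therefore
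\[
\partial_\vartheta\psi^+=(x+g\,\partial_xg)\,v+\cO(\eps d^2).
\]
Since $x(x+g\,\partial_xg)=r^2(1+\cO(\ell^{-2}))$ and $\alpha(\tau+\tau')=\cO(\eps\ell^2)$, the third identity in \eqref{eq:traces} yields
\[
w=\frac{8\alpha(\tau+\tau')}{\mu_++\mu_-}+\cO(\eps).
\]
By \eqref{eq:param} and \eqref{eq:disjoint}, this is \eqref{eq:w}.

Finally, for $j\le n/4$ the functions $g$, $\kappa$, $d$ and $n^2\tau$ do not depend on $n$, and $\phi=\beta=\partial_nG=0$. The corrections are local in $x$ and linear in $\Xi^\pm$. If $r\ge10e^{-n/4}$ and $|Y|\le2d$, then $|x|\ge e^{-n/4}$. This proves iv).
\end{proof}

\subsection{Stretching along the interface}

Since $\mu_+\ne\mu_-$, there are unique functions $q^0,q^1,p^0,p^1$ of $(x,n)$ such that
\begin{equation}\label{eq:qp}
\partial_y^2\psi^\pm\big|_\Gamma=q^0+\frac{q^1}{\mu_\pm},\qquad p^\pm\big|_\Gamma=p^0+\mu_\pm p^1 .
\end{equation}
All four are $\cO(\eps\ell^3)$. Let $h,k^0,k^1$ be the smooth solutions of
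\begin{equation}\label{eq:hk}
\partial_nh+\partial_x(vh)=0,\quad h|_{n=n_0}=e^{-Kn_0},\qquad\qquad
\partial_nk^i+v\,\partial_xk^i=-q^ih^2,\quad k^i|_{n=n_0}=0 .
\end{equation}
The function $h$ will be the thickness of the layer. The functions $k^i$ will describe the deformation of its profile.

\begin{lemma}\label{lem:h}
If $n_0$ is large, then
\[
0<h\le Ce^{-n_0}d^{50},\qquad h=\cO(h),\qquad\partial_xk^i=\cO(h^2d^{-10}).
\]
For $|x|\le e^{-n}$, the functions $h$ and $k^i$ do not depend on $x$, and $h\asymp e^{-Kn}$.
\end{lemma}

\begin{proof}
In the core $\{|x|\le e^{-n}\}$, the functions $w$ and $q^i$ do not depend on $x$, and $w=K+O(n^{-2})>0$. Hence characteristics stay in the core when followed backwards, and the last sentence of the lemma follows. So do the other claims in the core.

Consider a characteristic outside the core. Let $n_1$ be the time at which it left the core, or $n_1=n_0$ if it started outside. Let $j_1\le n_1$ be the value of $j$ at that time. Along the characteristic, $\mathrm dj/\mathrm dn=-w$. Write $w=K\Pi(j/n)+w_1$. As long as $j\le2j_1$, \eqref{eq:a} and \eqref{eq:w} give
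\[
\int_{n_1}^n|w_1|\le\frac{j_1^2}{8n_1}+\frac C{n_0}\le\frac{j_1}4 .
\]
The term $K\Pi$ can only decrease $j$, and it vanishes when $j\le j_1/2$. Therefore
\begin{equation}\label{eq:traj}
\tfrac14j_1\le j\le\tfrac54j_1\qquad\text{for all }n\ge n_1 .
\end{equation}
In particular $\Pi(j/n)=0$ for $n\ge3n_1$. For $l\ge1$, \eqref{eq:w} then gives
\begin{equation}\label{eq:intw}
\int_{n_1}^\infty|\partial_j^lw|\dd n\le C_l\int_{n_1}^{3n_1}\frac{\mathrm dn}n+C_l\int_{n_1}^\infty\frac{j_1}{n^2}\dd n\le C_l .
\end{equation}
Let $L=\partial_n-w\partial_j$ be the derivative along characteristics. For every function $F$,
\begin{equation}\label{eq:commute}
L\,\partial_j^lF=\partial_j^lLF+\sum_{i=1}^l\binom li\,\partial_j^iw\;\partial_j^{l-i+1}F .
\end{equation}

The function $\Lambda=\log(h|x|)$ satisfies $L\Lambda=\partial_jw$. At time $n_1$ we have $\partial_j\Lambda=-1$, and its higher derivatives vanish. By \eqref{eq:intw}, \eqref{eq:commute} and induction on $l$, all derivatives $\partial_j^l\Lambda$ with $l\ge1$ stay bounded, and
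\begin{equation}\label{eq:hx}
h|x|\asymp e^{-Kn_1-j_1}\qquad\text{for }n\ge n_1 .
\end{equation}
By \eqref{eq:traj} we have $j-j_1\le n_1$ and $n_1\ge\max\{n_0,\frac45j\}$. Hence $h\le Ce^{-99n_1}\le Ce^{-n_0}|x|^{50}$. We have also shown that $|\partial_x^lh|\le C_lh|x|^{-l}$.

Now fix a time $n$ and let $\tilde n\in[n_1,n]$. By \eqref{eq:traj}, $|x(\tilde n)|\ge|x(n)|^5$. So \eqref{eq:hx} gives $h(\tilde n)\le Ch(n)|x(n)|^{-4}$ along the characteristic. Moreover $|\partial_j^l(q^ih^2)|\le C_l\eps j^3h^2$, and $\int_{n_1}^\infty\eps j^3\dd n\le Cj_1^2$. The derivatives $\partial_j^lk^i$ with $l\ge1$ vanish at time $n_1$. Using \eqref{eq:intw} and \eqref{eq:commute} again, we find at time $n$
\[
|\partial_j^lk^i|\le C_l\,j^2h^2|x|^{-8},\qquad l\ge1 .
\]
This gives the required bounds on the $x$-derivatives of $\partial_xk^i$. The bounds involving $\partial_n$ follow from \eqref{eq:hk}, because $w=\cO(\eps\ell^2)$, $q^i=\cO(\eps\ell^3)$ and $\eps\ell^2\le\ell/n$.
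\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

In Steps 1--3 we construct a smooth density and a smooth velocity, still in the time variable $n$. The transport equation will hold exactly, and the Stokes equation up to a small force. In Steps 4 and 5 we pass to physical time.

We call $\{|Y|\le4h\}$ \emph{the layer}. In Steps 1--3 we use the variables $(x,Y,n)$, so that $\partial_x$ and $\partial_n$ are taken at fixed $Y$ unless stated otherwise. The operators $\nabla$, $\D$ and $\Div$ keep their Cartesian meaning. In the layer we write $F=\cO_L(W)$ if
\[
|(d\partial_x)^{l_1}(h\partial_Y)^{l_2}F|+\frac n\ell\,|(d\partial_x)^{l_1}(h\partial_Y)^{l_2}\partial_nF|\le C_{l_1,l_2}W\qquad\text{for all }l_1,l_2\ge0 .
\]
Since $h\le d$, this implies $\nabla F=\cO_L(W/h)$.

\subsection*{Step 1.} We construct the density.

Fix a smooth monotone function $R$ with $R(\lambda)=\rho_\pm$ for $\pm\lambda\ge1$. Define $\cM$ and $\cQ$ by
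\[
\partial_\lambda^2\cM=\frac1{\mu(R(\lambda))},\qquad\cM(0)=\partial_\lambda\cM(0)=0,\qquad\cQ(\lambda)=\frac12q^0\lambda^2+q^1\cM(\lambda).
\]
The function $\cQ$ also depends on $(x,n)$. There are constants $M_0^\pm,M_1^\pm$ such that
\begin{equation}\label{eq:M}
\cM(\lambda)=\frac{\lambda^2}{2\mu_\pm}+M_1^\pm\lambda+M_0^\pm\qquad\text{for }\pm\lambda\ge1 .
\end{equation}
The level curves of the density will be the graphs $Y=\cY(x,\lambda,n)$, where
\[
\cY=h\lambda+\frac12\lambda^2\,\partial_xk^0+\cM(\lambda)\,\partial_xk^1,\qquad|\lambda|\le5 .
\]
By Lemma \ref{lem:h}, $\partial_xk^i/h=\cO(hd^{-10})$, which is uniformly small if $n_0$ is large. So we can solve $Y=\cY$ for $\lambda=\lambda(x,Y,n)$ in the layer, and
\begin{equation}\label{eq:lambda}
\lambda=Y/h+\cO_L(hd^{-10}),\qquad|\lambda-Y/h|\le\tfrac12 .
\end{equation}
We set $\rho=R(\lambda)$ in the layer, and $\rho=\rho_\pm$ for $\pm Y\ge\frac32h$. These definitions agree where both apply, and $\rho$ is smooth.

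For $|x|\ge2r_0$ we have $v=q^i=\partial_ng=0$. So $\rho$ does not depend on $n$ for $r\ge5r_0$. We extend it to the plane by replacing it with $\rho_-+\chi(r/5r_0)(\rho-\rho_-)$.

\subsection*{Step 2.} We construct a velocity that transports $\rho$.

Define
\begin{align*}
\psi^{\mathrm{in}}&=-\partial_nG+vY+h^2\cQ(\lambda),&p^{\mathrm{in}}&=p^0+\mu(\rho)p^1,&&\text{for }|Y|\le4h,\\
\psi^{\mathrm{out}}&=\psi^\pm+\chi(Y/d)\,q^1\bigl(M_1^\pm hY+M_0^\pm h^2\bigr),&p^{\mathrm{out}}&=p^\pm,&&\text{for }\pm Y\ge h.
\end{align*}
Glue them by setting
\[
(\psi,p)=\chi(Y/2h)\,(\psi^{\mathrm{in}},p^{\mathrm{in}})+\bigl(1-\chi(Y/2h)\bigr)(\psi^{\mathrm{out}},p^{\mathrm{out}}),\qquad U=\nabla^\perp\psi .
\]
The functions $\psi$ and $p$ are smooth and supported in $\{r\le5r_0\}$.

We claim that, in the Cartesian variables,
\begin{equation}\label{eq:transport}
\partial_n\rho+U\cdot\nabla\rho=0 .
\end{equation}
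It suffices to check this for $|Y|\le2h$, where $\psi=\psi^{\mathrm{in}}$. Put $\tilde\psi=\psi+\partial_nG$. Since $\partial_xG=g$, the trajectories of $U$ satisfy
\begin{equation}\label{eq:ode}
\frac{\mathrm dx}{\mathrm dn}=\partial_Y\tilde\psi,\qquad\frac{\mathrm dY}{\mathrm dn}=-\partial_x\tilde\psi .
\end{equation}
Hence the graph $Y=\cY(x,\lambda,n)$, with $\lambda$ fixed, is transported by $U$ if and only if
\[
\partial_n\cY+\partial_x\bigl[\tilde\psi(x,\cY,n)\bigr]=0 .
\]
Here $\tilde\psi(x,\cY,n)=v\cY+h^2\cQ(\lambda)$. By \eqref{eq:hk}, at fixed $\lambda$,
\[
\partial_n\cY+\partial_x(v\cY)=\partial_x\Bigl[\frac12\lambda^2(\partial_n+v\partial_x)k^0+\cM(\lambda)(\partial_n+v\partial_x)k^1\Bigr]=-\partial_x\bigl[h^2\cQ(\lambda)\bigr].
\]
This proves \eqref{eq:transport}.

\subsection*{Step 3.} We estimate the divergence of the stress $\Sigma=2\mu(\rho)\D U-p\,\mathrm{Id}$.

Outside the layer, $\mu(\rho)=\mu_\pm$ and $\psi-\psi^\pm=\cO(\eps\ell^3hd)$, with support in $|Y|\le2d$. By Proposition \ref{prop:sharp} and Lemma \ref{lem:h},
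\begin{equation}\label{eq:outer}
|\Div\Sigma|\le C\eps/\hat r\qquad\text{for }|Y|\ge4h .
\end{equation}

Now consider the layer, and set $\omega=\eps d^{-11}$. We claim that
\begin{equation}\label{eq:expansion}
\psi=-\partial_nG+vY+h^2\cQ(Y/h)+\cO_L(\omega h^3),\qquad p=p^0+\mu(\rho)p^1+\cO_L(\omega h).
\end{equation}
For $\psi^{\mathrm{in}}$ this follows from \eqref{eq:lambda}. For $\psi^{\mathrm{out}}$ and $p^{\mathrm{out}}$ on $2h\le|Y|\le4h$, it follows from Taylor's formula at $Y=0$, Proposition \ref{prop:sharp}, \eqref{eq:qp} and \eqref{eq:M}. The expansions are preserved by the gluing.

We differentiate \eqref{eq:expansion} twice. The second $Y$-derivative of $h^2\cQ(Y/h)$ equals
\[
q^0+\frac{q^1}{\mu(R(Y/h))}=q^0+\frac{q^1}{\mu(\rho)}+\cO_L(\omega h).
\]
All the other terms in the Hessian of $h^2\cQ(Y/h)$ are $\cO_L(\eps\ell^3h/d)$. Therefore
\[
\nabla^2\psi=H+\frac{q^1}{\mu(\rho)}\,\nabla Y\otimes\nabla Y+\cO_L(\omega h),
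\]
where
\[
H=\nabla^2\Bigl(-\partial_nG+vY+\frac12q^0Y^2\Bigr)\Big|_{Y=0}=\cO(\eps\ell^3)
\]
depends only on $(x,n)$, as does $\nabla Y$. On $\Gamma$, the matrices $\nabla^2\psi^\pm$ are given by the same formula, with $\mu_\pm$ in place of $\mu(\rho)$ and without the error.

It follows that the stress is, to leading order, an affine function of the viscosity. That is, there are matrices $\Sigma^0,\Sigma^1=\cO(\eps\ell^3)$, depending only on $(x,n)$, such that
\[
\Sigma=\mu(\rho)\Sigma^0+\Sigma^1+\cO_L(\omega h),\qquad\Sigma^\pm\big|_\Gamma=\mu_\pm\Sigma^0+\Sigma^1 .
\]
The traction condition in Proposition \ref{prop:sharp} now gives $\Sigma^0\nabla Y=0$. We have
\[
\nabla\mu(\rho)=\partial_Y\mu(\rho)\,\nabla Y+\partial_x\mu(\rho)\,(1,0),\qquad|\partial_x\mu(\rho)|\le C/d .
\]
So the large normal derivative of $\mu(\rho)$ drops out of $\Div\Sigma$, and
\begin{equation}\label{eq:inner}
|\Div\Sigma|\le C\eps d^{-11}\qquad\text{for }|Y|\le4h .
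\end{equation}

Since $h\le Cd^{50}$, the right-hand side of \eqref{eq:inner} has $L^3$ norm at most $C\eps$ on the layer. On bounded sets $L^3\subset L^{2,\sigma}$. A direct computation gives $\|1/\hat r\|_{L^{2,\sigma}(B_1)}\le C_\sigma n^{1/\sigma}$. Combining \eqref{eq:outer} and \eqref{eq:inner}, we obtain
\begin{equation}\label{eq:force}
\|\Div\Sigma\|_{L^{2,\sigma}}\le C_\sigma\,n^{-2+1/\sigma},\qquad1<\sigma<\infty .
\end{equation}

We also record the bounds
\begin{equation}\label{eq:Ubounds}
|U|\le C\eps\ell^3\hat r,\qquad|\nabla U|\le C\eps\ell^3,\qquad|\partial_nU|\le C\eps\ell^4\hat r/n,
\end{equation}
where $\partial_n$ is now taken at fixed $(x,y)$. They follow from Proposition \ref{prop:sharp} outside the layer, and from \eqref{eq:expansion} inside it. The two meanings of $\partial_nU$ differ by $\partial_ng\,\partial_YU$, which is harmless because $|\partial_ng|\le C\eps d$.

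\subsection*{Step 4.} We pass to physical time and define the force.

Fix a smooth nondecreasing function $\zeta$ on $[0,T)$, equal to $0$ near $t=0$ and to $1/(T-t)$ near $t=T$. Put $n(t)=n_0e^{\zeta(t)}$, and denote time derivatives by dots. We regard $\rho$ as a function of $t$ through $n=n(t)$, and define
\[
u=\dot n\,U,\qquad P=\dot n\,p,\qquad f=\ddot n\,U+\dot n^2\bigl(\partial_nU+U\cdot\nabla U\bigr)-\frac{\dot n}{\rho}\Div\Sigma .
\]
By \eqref{eq:transport}, $(\rho,u,P)$ is a smooth solution of \eqref{eq:INS} on $[0,T)\times\R^2$, and $u(0)=0$.

By \eqref{eq:Ubounds}, $|U|\le Cn^{-2}$ and $|\partial_nU|+|U\cdot\nabla U|\le Cn^{-3}$. Together with \eqref{eq:force}, this yields
\[
\|f(t)\|_{L^{2,\sigma}}\le C_\sigma\,\bigl(n_0e^{\zeta}\bigr)^{-1+1/\sigma}\bigl(\dot\zeta+\dot\zeta^2+|\ddot\zeta|\bigr).
\]
For each $\sigma>1$ the right-hand side tends to zero as $t\to T$. For $\sigma=2$ it is at most $\delta_0$ on $[0,T)$, provided that $n_0$ is large. We now fix such an $n_0$.

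Since $\ell\le\log(1/r)$, \eqref{eq:Ubounds} also gives $\|u(t)\|_{W^{1,\sigma}}\le C_\sigma\dot n/n^2\to0$. Setting $u(T)=f(T)=0$, we obtain ii).

\subsection*{Step 5.} We describe the solution at time $T$.

Let $s=1/n$. On a set $\{|x|\ge x_1\}$ with $x_1>0$, the functions $g$, $n^2v$, $n^2q^i$ and $n^2p^i$ do not depend on $n$ once $n$ is large, by Proposition \ref{prop:sharp} iv). In the variable $s$, the equations \eqref{eq:hk} are therefore autonomous there, with smooth coefficients. Hence, for $x\ne0$, the functions $h$ and $k^i$ extend smoothly to $s=0$, and $h$ remains positive.

Near a point $(0,y)$ with $y\ne0$ and for $n$ large, we have $|Y|>2d$. There $\rho=\rho_\pm$, $\psi=\psi^\pm$ and $p=p^\pm$. It follows that, away from the origin, $\rho$, $n^2U$ and $n^2p$ are smooth functions of $(x,y,s)$ up to $s=0$.

The function $s(t)=n_0^{-1}e^{-\zeta(t)}$ is smooth on $[0,T]$ and vanishes to infinite order at $T$. Moreover $u=-\dot s\,n^2U$ and $P=-\dot s\,n^2p$. So $\rho$, $u$ and $P$ are smooth up to $t=T$ away from the origin. By the equation, the same holds for $f$. This proves i).

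Finally, let $\pm y>|x|$ and $r\le5r_0$. Then $\pm Y\ge r/2$, whereas $4h\le\hat r^{50}$. So $\rho=\rho_\pm$ at $(x,y)$ as soon as $e^{-n}\le r$. This gives the values of $\rho(T)$ stated in iii). On the line $x=0$, the density passes from $\rho_-$ to $\rho_+$ over a length at most $3h\le Ce^{-Kn}$. Since $n(t)\ge\exp\frac1{T-t}$ near $T$, the lower bound on $\|\nabla\rho(t)\|_{L^\infty}$ follows. The proof of Theorem \ref{thm:A} is complete. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\textbf{Step A.} We prove i) by the usual relative energy argument. Let $(\tilde\rho,\tilde u)$ be a Leray--Hopf solution with the same data and force. Put $\delta\rho=\tilde\rho-\rho$ and $\delta u=\tilde u-u$, and fix $T_1<T$. On $[0,T_1]$ the functions $u$, $f$ and $\nabla\rho$ are smooth with compact support.

By the DiPerna--Lions theory \cite{DiPernaLions1989}, $\tilde\rho$ takes values between $\rho_-$ and $\rho_+$, and $\delta\rho$ is a renormalized solution of
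\[
\partial_t\delta\rho+\tilde u\cdot\nabla\delta\rho=-\delta u\cdot\nabla\rho,\qquad\delta\rho(0)=0 .
\]
Hence $\|\delta\rho(t)\|_{L^2}\le C\int_0^t\|\delta u\|_{L^2}$.

We test the momentum equation of $\tilde u$ with $u$, its continuity equation with $|u|^2/2$, and the momentum equation of $u$ with $\delta u$. Combining the results with \eqref{eq:energy}, we get, for almost every $t<T_1$,
\begin{multline*}
\frac12\int\tilde\rho\,|\delta u|^2(t)+\int_0^t\!\!\int2\mu(\tilde\rho)|\D\delta u|^2\\
\le\int_0^t\!\!\int\delta\rho\,(f-\partial_tu-u\cdot\nabla u)\cdot\delta u-\tilde\rho\,(\delta u\cdot\nabla u)\cdot\delta u-2\bigl(\mu(\tilde\rho)-\mu(\rho)\bigr)\D u:\D\delta u .
\end{multline*}
We have $|\mu(\tilde\rho)-\mu(\rho)|\le C|\delta\rho|$, and both $\tilde\rho$ and $\mu(\tilde\rho)$ are bounded below. Young's inequality and the bound on $\delta\rho$ therefore give
\[
\|\delta u(t)\|_{L^2}^2\le C\int_0^t\|\delta u\|_{L^2}^2 .
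\]
So $\delta u=0$ and $\delta\rho=0$ on $[0,T_1]$. Since $T_1<T$ is arbitrary and both densities are continuous in time with values in $L^1_{\mathrm{loc}}$, they also agree at time $T$.

\medskip

\textbf{Step B.} We prove ii). For $|x|\le e^{-n}$, Lemma \ref{lem:h} gives $\lambda=Y/h$, and neither $h$ nor $\cQ$ depends on $x$. Consider a particle in this region with label $\lambda\in[-1,1]$. By \eqref{eq:ode} and \eqref{eq:hk},
\[
\frac{\mathrm dx}{\mathrm dn}=wx+h\,\partial_\lambda\cQ(\lambda),\qquad\frac{\mathrm dh}{\mathrm dn}=-wh,
\qquad\text{so that}\qquad\frac{\mathrm d}{\mathrm dn}(hx)=h^2\,\partial_\lambda\cQ(\lambda).
\]
Here $h\asymp e^{-Kn}$ and $|\partial_\lambda\cQ|\le Cn$. Define
\[
x_\lambda(n)=-\frac1{h(n)}\int_n^\infty h^2\,\partial_\lambda\cQ(\lambda)\dd\tilde n,\qquad
y_\lambda(n)=g(x_\lambda(n),n)+\lambda h(n).
\]
Then $|x_\lambda(n)|\le Cne^{-Kn}<e^{-n}$ for all $n\ge n_0$. Hence $(x_\lambda,y_\lambda)$ is a trajectory of $U$, and it tends to the origin as $n\to\infty$, that is, as $t\to T$.

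The map $\lambda\mapsto(x_\lambda(n_0),y_\lambda(n_0))$, $\lambda\in[-1,1]$, is smooth. It is an embedding, because $Y=\lambda h(n_0)$ along it. The initial density on this arc equals $R(\lambda)$, which takes all values between $\rho_-$ and $\rho_+$. \qed

\begin{thebibliography}{99}

\bibitem{AbidiZhang2015}
H.~Abidi and P.~Zhang.
On the global well-posedness of 2-D inhomogeneous incompressible Navier--Stokes system with variable viscous coefficient.
\emph{J. Differential Equations}, 259:3755--3802, 2015.

\bibitem{AndersonDavis1993}
D.~M. Anderson and S.~H. Davis.
Two-fluid viscous flow in a corner.
\emph{J. Fluid Mech.}, 257:1--31, 1993.

\bibitem{AKM1990}
S.~N. Antontsev, A.~V. Kazhikhov, and V.~N. Monakhov.
\emph{Boundary Value Problems in Mechanics of Nonhomogeneous Fluids}.
North-Holland, 1990.

\bibitem{CheminLerner1995}
J.-Y. Chemin and N.~Lerner.
Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes.
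\emph{J. Differential Equations}, 121:314--328, 1995.

\bibitem{ChoKim2004}
Y.~Cho and H.~Kim.
Unique solvability for the density-dependent Navier--Stokes equations.
\emph{Nonlinear Anal.}, 59:465--489, 2004.

\bibitem{CordobaMartinez2023}
D.~C\'ordoba and L.~Mart\'inez-Zoroa.
Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$ force.
arXiv:2309.08495, 2023.

\bibitem{DanchinMucha2019}
R.~Danchin and P.~B. Mucha.
The incompressible Navier--Stokes equations in vacuum.
\emph{Comm. Pure Appl. Math.}, 72:1351--1385, 2019.

\bibitem{Desjardins1997}
B.~Desjardins.
Regularity results for two-dimensional flows of multiphase viscous fluids.
\emph{Arch. Ration. Mech. Anal.}, 137:135--158, 1997.

\bibitem{DiPernaLions1989}
R.~J. DiPerna and P.-L. Lions.
Ordinary differential equations, transport theory and Sobolev spaces.
\emph{Invent. Math.}, 98:511--547, 1989.

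\bibitem{Elgindi2021}
T.~M. Elgindi.
Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$.
\emph{Ann. of Math.}, 194:647--727, 2021.

\bibitem{GancedoGarcia2023}
F.~Gancedo and E.~Garc\'ia-Ju\'arez.
Global regularity of 2D Navier--Stokes free boundary with small viscosity contrast.
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 40:1319--1352, 2023.

\bibitem{HSWZ2025}
T.~Hao, F.~Shao, D.~Wei, and Z.~Zhang.
Global well-posedness of inhomogeneous Navier--Stokes equations with bounded density.
\emph{Int. Math. Res. Not.}, rnaf283, 2025.

\bibitem{HuangWang2014}
X.~Huang and Y.~Wang.
Global strong solution with vacuum to the two dimensional density-dependent Navier--Stokes system.
\emph{SIAM J. Math. Anal.}, 46:1771--1788, 2014.

\bibitem{LiaoZimmermann2024}
X.~Liao and R.~Zimmermann.
Global-in-time well-posedness for the two-dimensional incompressible Navier--Stokes equations with freely transported viscosity coefficient.
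arXiv:2409.06517, 2024.

\bibitem{Lions1996}
P.-L. Lions.
\emph{Mathematical Topics in Fluid Mechanics. Vol. 1. Incompressible Models}.
Oxford University Press, 1996.

\bibitem{Moffatt1964}
H.~K. Moffatt.
Viscous and resistive eddies near a sharp corner.
\emph{J. Fluid Mech.}, 18:1--18, 1964.

\bibitem{Muskhelishvili1953}
N.~I. Muskhelishvili.
\emph{Some Basic Problems of the Mathematical Theory of Elasticity}.
Noordhoff, 1953.

\bibitem{PaicuZhang2020}
M.~Paicu and P.~Zhang.
Striated regularity of 2-D inhomogeneous incompressible Navier--Stokes system with variable viscosity.
\emph{Comm. Math. Phys.}, 376:385--439, 2020.

\bibitem{PengWang2026}
Y.~Peng and H.~Wang.
On regularity and stability results of global weak solutions to two-dimensional Navier--Stokes equations with density-dependent viscosity and vacuum.
arXiv:2611.12759, 2026.

\bibitem{Skondric2025}
S.~\v{S}kondri\'c.
Inhomogeneous 2D Navier--Stokes equations: existence, uniqueness, stability, continuity in time and energy conservation of weak solutions.
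arXiv:2504.16638, 2025.

\bibitem{SkondricViolini2026}
S.~\v{S}kondri\'c and A.~Violini.
On Lions' density patch problem at a critical level of regularity.
arXiv:2604.16017, 2026.

\bibitem{Violini2026}
A.~Violini.
$L^2(\R^2)$ well-posedness and logarithmic Lipschitz regularity for the density patch problem.
arXiv:2607.10676, 2026.

\bibitem{YuanZhangZhou2026}
B.~Yuan, R.~Zhang, and P.~Zhou.
Global well-posedness of strong solutions to the Cauchy problem of 2D nonhomogeneous Navier--Stokes equations with density-dependent viscosity and vacuum.
arXiv:2601.22877, 2026.

\end{thebibliography}

\end{document}
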